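\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nm}[1]{\dot{\mathbb{#1}}}

\title[Compactness at a limit of supercompact cardinals]
{Two cardinal compactness at a limit of supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah asked whether the pair $(\mu^+,\mu)$ is compact when $\mu$ is a
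singular limit of supercompact cardinals, and what its identities are.
We show that a positive answer to the first question is consistent:
there may be exactly $\omega$ supercompact cardinals, with a compact pair
at their limit. Toward the second question we determine the identities
generated by copies of a finite partial order. It follows that the
identities of this pair are not 2-simple.
\end{abstract}

\maketitle

\section{Introduction}

Identities are the finite patterns that no coloring can avoid. Shelah used
them in \cite{Sh8} to translate questions about two cardinal models into
partition calculus. A $(\lambda,\mu)$-model is a model of size $\lambda$ in
which a distinguished predicate $P$ has size $\mu$. The pair $(\lambda,\mu)$
is $\kappa$-compact if a theory of size at most $\kappa$ has such a model
whenever all its finite subsets do. For $\lambda=\mu^+$, $\aleph_0$-compactness
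amounts to the countable compactness of the logic with the quantifier
``there are at least $\mu^+$ many'', see \cite{Fu}.

There are two classical reasons for $(\mu^+,\mu)$ to be compact. One is the
equation $\mu^{\aleph_0}=\mu$. The other is a transfer theorem from
$(\aleph_1,\aleph_0)$, proved by Chang \cite{Ch} for $\mu=\mu^{<\mu}$ and by
Jensen \cite{Je} for singular $\mu$ in $L$. Shelah forced a failure of
compactness for larger gaps in \cite{Sh604}. In search of a failure at gap
one, he then considered a singular limit $\mu$ of supercompact cardinals, and
asked \cite[Question 0.1]{Sh824}:
\begin{enumerate}
\item What are the identities of $(\mu^+,\mu)$?
\item Is $(\mu^+,\mu)$ $\aleph_0$-compact?
\end{enumerate}
The case of interest in (2) is $\cf(\mu)=\omega$, where neither reason
applies. Indeed $\mu^{\aleph_0}>\mu$, and by \cite[\S2]{Sh824} the pair has
identities which $(\aleph_1,\aleph_0)$ lacks. Garti and Shelah \cite{GS} found
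a further difference: for a strong limit singular $\mu$, the colorings of
$\mu^+$ cannot all be computed from colorings of pairs.

Our main result is that the answer to (2) is consistently yes, for every
such $\mu$.

\medskip\noindent
\textbf{Theorem.} \emph{If it is consistent that there are $\aleph_1$
supercompact cardinals, then it is consistent that the supercompact cardinals
have order type $\omega$ and that $(\mu^+,\mu)$ is $\mu$-compact for their
limit $\mu$.}
\medskip

Thus, granted this consistency assumption, one cannot refute compactness from
the hypothesis of the question, not even at the first singular limit. We do
not decide whether compactness is \emph{provable} from that hypothesis. Our
answer to (1) is partial: it is exact for one natural class of identities.

Section 2 contains the definitions and the quoted tools. In Section 3 we
prove a preservation theorem, which already gives compactness at some limit
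of supercompact cardinals of countable cofinality. In Section 4 we improve
this to the theorem above. Section 5 deals with question (1).

The idea is as follows. A pair is compact once a single coloring omits all
the identities that can be omitted. When $\cf(\mu)=\omega_1$, a countable
product of colorings does it. Now collapse $\omega_1$. The old coloring is
still there, so it suffices to see that no new identity can be omitted. The
familiar argument, which colors a finite set by the name of its color, needs
$\mu^{\aleph_1}$ colors, and this is too many. We keep only a countable piece
of each name, and decide the finitely many relevant names in the order of
these pieces.

To make $\mu$ the first limit we must also destroy most of the supercompact
cardinals below it. This takes a large forcing which depends on the collapse.
We never analyze the colorings that it adds. Instead, we place the final
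model between two models that have the same identities. Such models exist
because a countable set can shrink only countably many times.

\section{Definitions}

We work with ordered identities.

\begin{definition}
\begin{enumerate}
\item[(a)] An \emph{identity} is a pair $\mathbf s=(a,e)$, where $a$ is a
finite linear order and $e$ is an equivalence relation on $\mathcal P(a)$
such that $b\,e\,b'\Rightarrow|b|=|b'|$.
\item[(b)] A coloring $c:[\lambda]^{<\omega}\to\mu$ \emph{realizes}
$\mathbf s$ if there is an increasing $h:a\to\lambda$ such that
$b\,e\,b'\Rightarrow c(h[b])=c(h[b'])$. Otherwise $c$ \emph{omits} $\mathbf s$.
\item[(c)] $\ID(c)$ is the set of identities realized by $c$, up to
isomorphism, and $\ID(\lambda,\mu)=\bigcap\{\ID(c):c:[\lambda]^{<\omega}\to\mu\}$.
\item[(d)] $c$ is \emph{minimal} if $\ID(c)=\ID(\lambda,\mu)$.
\end{enumerate}
\end{definition}

Nothing is lost by the ordering, since an unordered identity as in \cite{GS}
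holds iff one of its finitely many orderings holds. Any set of size at most
$\mu$ may serve as the set of colors. Note that $\ID(c)$ is absolute. Hence,
for fixed ordinals $\lambda$ and $\mu$, the countable set $\ID(\lambda,\mu)$
can only decrease when the universe is extended.

The next lemma comes from \cite{Sh8}. We include its short proof.

\begin{lemma}\label{min}
Let $\mu\le\lambda$ be infinite cardinals.
\begin{enumerate}
\item[(a)] If $\mu^{\aleph_0}=\mu$, then there is a minimal coloring.
\item[(b)] If there is a minimal coloring, then $(\lambda,\mu)$ is
$\mu$-compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $\mathbf s\notin\ID(\lambda,\mu)$ choose $c_{\mathbf s}$ omitting
it, and let $c(u)=\langle c_{\mathbf s}(u):\mathbf s\notin\ID(\lambda,\mu)\rangle$.

(b) Let $c$ be minimal. Let $|T|\le\mu$, and assume that every finite subset
of $T$ has a $(\lambda,\mu)$-model. We may assume that $T$ has Skolem
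functions and names $\mu$ distinct elements of $P$. Add distinct constants
$x_\alpha$ for $\alpha<\lambda$, and let $\bar x_u$ list
$\{x_\alpha:\alpha\in u\}$ in increasing order of the indices. Whenever
$|u|=|v|$, $c(u)=c(v)$ and $\tau$ is a $|u|$-ary term in the language of $T$,
add the axiom
\[ P(\tau(\bar x_u))\rightarrow\tau(\bar x_u)=\tau(\bar x_v). \]
Consider a finite part of the new theory, with indices in the finite set $a$.
Take a $(\lambda,\mu)$-model of its $T$-part, with universe $\lambda$. Color
each $u\in[\lambda]^{<\omega}$ by the values at $u$ of the finitely many
relevant terms, replacing values outside $P$ by a dummy. The identity which
$c$ induces on $a$ belongs to $\ID(c)=\ID(\lambda,\mu)$. So this coloring
realizes it by some $h$, and we interpret $x_\alpha$ as $h(\alpha)$.

Hence the new theory has a model. The Skolem hull of the constants has size
$\lambda$. Each member $\tau(\bar x_u)$ of $P$ in it is determined by $\tau$
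and $c(u)$, so it is a $(\lambda,\mu)$-model.
\end{proof}

We turn to forcing. Stronger conditions are smaller, and ``$\theta$-closed''
and ``$\theta$-directed closed'' refer to sets of size less than $\theta$.
Products have full support. We identify a forcing notion with its dense
subsets.

\begin{definition}
\begin{enumerate}
\item[(a)] A \emph{projection} $\pi:\bb Q\to\bb R$ is an order preserving map
such that for every $r\le\pi(q)$ there is $q'\le q$ with $\pi(q')\le r$. If
its range is dense, we say that $\bb Q$ \emph{projects onto} $\bb R$.
\item[(b)] For an $\bb X$-name $\nm Y$ of a forcing notion, the
\emph{termspace} $T(\bb X,\nm Y)$ consists of the canonical names of members
of $\nm Y$, with $\dot y'\le\dot y$ iff $\Vdash_{\bb X}\dot y'\le\dot y$.
\end{enumerate}
\end{definition}

A projection carries a generic filter to a set generating a generic filter.
If $\bb Q$ projects onto $\bb R$, then every $\bb R$-extension is contained in
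a $\bb Q$-extension. Termspaces are due to Laver. For them, and for the basic
facts about Easton iterations, see \cite{Cu}.

\begin{fact}\label{term}
\begin{enumerate}
\item[(a)] The natural map
$(\bb X*\nm Y)\times T(\bb X,\nm Z)\to\bb X*(\nm Y\times\nm Z)$ is a
projection onto. Here $\nm Y$ may be trivial.
\item[(b)] If $\nm Y$ is forced to be $\theta$-closed, then
$T(\bb X,\nm Y)$ is $\theta$-closed.
\item[(c)] $T(\bb X,\cdot)$ commutes with binary products, and takes names of
projections to projections, preserving density of the range. A product of
projections is a projection.
\item[(d)] Let $\kappa$ be weakly compact. A product of countably many
$\kappa$-c.c.\ forcing notions is $\kappa$-c.c. If $|\bb X|<\kappa$ and
$\nm Y$ is forced to be $\kappa$-c.c., then $T(\bb X,\nm Y)$ is $\kappa$-c.c.
\item[(e)] \textup{(Easton's lemma)} If $\kappa$ is regular, $\bb U$ is
$\kappa$-c.c.\ and $\bb Y$ is $\kappa$-closed, then $\bb U$ is $\kappa$-c.c.\
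in $V^{\bb Y}$, and $\bb Y$ adds no sequences of ordinals of length less than
$\kappa$ over $V^{\bb U}$.
\end{enumerate}
\end{fact}

Clauses (a)--(c) follow by mixing names. For (d), color each pair from an
antichain by a coordinate, or by a condition of $\bb X$, which witnesses the
incompatibility, and apply $\kappa\to(\kappa)^2_\rho$ for $\rho<\kappa$.
We also quote two theorems on supercompactness.

\begin{fact}\label{sc}
\begin{enumerate}
\item[(a)] \textup{(Laver \cite{La})} If $\kappa$ is supercompact, then there
is $f:\kappa\to\kappa$ such that for every cardinal $\theta\ge\kappa$ there is
$j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$,
${}^\theta M\subseteq M$ and $j(f)(\kappa)=\theta$.
\item[(b)] \textup{(Hamkins \cite{Ha2})} Suppose that $\bb X$ is nontrivial,
$|\bb X|<\delta$, and $\nm Y$ is forced to be $\delta^+$-closed. Then every
$\kappa>\delta$ which is supercompact in $V^{\bb X*\nm Y}$ is supercompact
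in $V$.
\end{enumerate}
\end{fact}

\section{Collapsing the cofinality}

Throughout this section and the next, $\bb C$ is the collapse
$\operatorname{Col}(\omega,\omega_1)$ of $\omega_1$ by finite conditions.

\begin{mclaim}\label{pres}
Assume:
\begin{enumerate}
\item[(a)] $\mu^{\aleph_0}=\mu\le\lambda$ are infinite cardinals.
\item[(b)] $\bb Q$ is a forcing notion of size at most $\aleph_1$.
\end{enumerate}
Then $\bb Q$ does not change $\ID(\lambda,\mu)$.
\end{mclaim}

\begin{proof}
Let $\mathbf s=(a,e)\in\ID(\lambda,\mu)$, let $\dot c$ name a coloring
$[\lambda]^{<\omega}\to\mu$, and let $p\in\bb Q$. We must find $q\le p$
forcing that $\dot c$ realizes $\mathbf s$.

Write $\bb Q$ as a continuous increasing union of countable sets
$\bb Q_\alpha$, $\alpha<\omega_1$, with $p\in\bb Q_0$. For each
$u\in[\lambda]^{<\omega}$ choose a closure point $\alpha(u)<\omega_1$ such that:
\begin{enumerate}
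\item[$(*)$] every member of $\bb Q_{\alpha(u)}$ has an extension in
$\bb Q_{\alpha(u)}$ which decides $\dot c(u)$.
\end{enumerate}
Let $F_u$ be the partial function on $\bb Q_{\alpha(u)}$ that sends each
condition deciding $\dot c(u)$ to the decided value. Define
\[ d(u)=(\alpha(u),F_u). \]
This is a coloring in $V$, with at most $\aleph_1\cdot\mu^{\aleph_0}=\mu$
colors. So it realizes $\mathbf s$ by some $h$.

List the subsets of $h[a]$ as $u_0,\dots,u_k$, where
$\alpha(u_0)\le\dots\le\alpha(u_k)$. By $(*)$, choose successively
$p\ge q_0\ge\dots\ge q_k$ such that $q_\ell\in\bb Q_{\alpha(u_\ell)}$ decides
$\dot c(u_\ell)$. If $d(u_\ell)=d(u_m)$, then
$q_\ell\in\dom F_{u_\ell}=\dom F_{u_m}$, and $q_\ell$ forces both
$\dot c(u_\ell)$ and $\dot c(u_m)$ to equal $F_{u_\ell}(q_\ell)$. Therefore
$q_k$ forces that $\dot c$ realizes $\mathbf s$ by $h$.
\end{proof}

So a minimal coloring of the ground model remains minimal, even if the
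equation which produced it has been destroyed. By Lemma \ref{min} we get:

\begin{corollary}
\begin{enumerate}
\item[(a)] If $\mu$ is a strong limit cardinal of cofinality $\omega_1$, then
in $V^{\bb C}$ we have $\cf(\mu)=\omega$, and $(\lambda,\mu)$ is $\mu$-compact
for every $\lambda\ge\mu$.
\item[(b)] If $2^{\aleph_0}=\aleph_1$, then in $V^{\bb C}$ the pair
$(\lambda,\aleph_0)$ is $\aleph_0$-compact for every uncountable $\lambda$.
\end{enumerate}
\end{corollary}

Small forcing preserves supercompactness. Hence (a), applied to a limit of
$\aleph_1$ supercompact cardinals, gives a compact pair at a limit of
countable cofinality. But there are many smaller limits, and (a) says nothing
about them. Our next task is to remove them.

\section{The main theorem}

\begin{theorem}\label{main}
Assume that the supercompact cardinals form an increasing sequence
$\langle\kappa_\xi:\xi<\omega_1\rangle$, with limit $\mu$. Then there is a
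forcing extension $W$ in which:
\begin{enumerate}
\item[(a)] the supercompact cardinals have order type $\omega$, and their
limit is $\mu$;
\item[(b)] $(\mu^+,\mu)$ is $\mu$-compact.
\end{enumerate}
\end{theorem}

This implies the theorem of the introduction: if there are further
supercompact cardinals, cut the universe at the first of them.

The preparation below is a form of Hamkins's lottery preparation \cite{Ha1}.
Destroying a large cardinal and reviving it by further forcing goes back to
Kunen \cite{Ku}, and non-reflecting stationary sets are the customary tool
for this. The additional point is the choice of $W$ in Stage 4.

\begin{construction}\label{con}
\mbox{}

\noindent\emph{Stage 1: the ground model.}
Call the given universe $V_0$, and let $V$ be its extension by one Cohen real.
Each $\kappa_\xi$ is still supercompact. Let $\lambda=\mu^+$, and let
$\sigma_\xi<\kappa_\xi$ be the first inaccessible cardinal above
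$\sup_{\zeta<\xi}\kappa_\zeta$. Define $f$ on $\mu$ to agree on
$[\sigma_\xi,\kappa_\xi)$ with a function given by Fact \ref{sc}(a) for
$\kappa_\xi$, and to be $0$ elsewhere. Call $\gamma$ \emph{active} if it is
inaccessible, lies in some $(\sigma_\xi,\kappa_\xi)$, and
$f[\gamma]\subseteq\gamma$. Fix a $\bb C$-name $\dot S$ for a cofinal subset of
$\omega_1^V$ of order type $\omega$.

\smallskip\noindent\emph{Stage 2: the preparation.}
Work in a $\bb C$-extension of $V$. Let $\bb L$ be the Easton support
iteration of length $\mu$ which is trivial except at active stages. At an
active $\gamma$ it uses the lottery sum, that is, the disjoint union with a
new top element, of all $\gamma$-directed closed forcing notions in
$H(f(\gamma)^+)$.

The usual analysis shows that $|\bb L_{\sigma_\xi}|<\sigma_\xi$, that
$\bb L_{\kappa_\xi}$ is $\kappa_\xi$-c.c.\ of size $\kappa_\xi$, and that the
part of $\bb L$ above $\kappa_\xi$ is forced to be $\sigma_{\xi+1}$-directed
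closed. All the $\sigma_\xi$ and $\kappa_\xi$ remain inaccessible.

\smallskip\noindent\emph{Stage 3: destroying and reviving.}
After $\bb L$, let $\bb N_\xi$ consist of the empty function and all
$p:\alpha+1\to2$, $\alpha<\kappa_\xi$, such that $p^{-1}(1)$ consists of
ordinals of cofinality $\sigma_\xi$ and is nonstationary in every
$\beta\le\alpha$ of uncountable cofinality. Let $\bb N^+_\xi$ consist of the
empty pair and all $(p,t)$, where $p\in\bb N_\xi$ and $t$ is a closed subset
of $\dom p$ which contains $\max\dom p$ and is disjoint from $p^{-1}(1)$.
Both are ordered by end extension.

Directed sets in these orders are chains, and we bound a chain by putting the
value $0$ at its supremum. This shows that $\bb N_\xi$ is
$\sigma_\xi$-directed closed and $\bb N_\xi^+$ is $\kappa_\xi$-directed
closed. Also, $\bb N^+_\xi$ projects onto $\bb N_\xi$.

The set $E_\xi\subseteq\kappa_\xi$ added by $\bb N_\xi$ does not reflect. It is
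stationary. Indeed, given a name for a club, take a continuous decreasing
sequence of $\sigma_\xi$ conditions, each successor step forcing a new point
into the club. The supremum has cofinality $\sigma_\xi$, and we may put the
value $1$ there.

In the $\bb C$-extension, define
\[ \bb P=\bb L*\prod_{\xi\notin S}\nm N_\xi,\qquad
   \bb P^+=\bb L*\prod_{\xi<\omega_1^V}\nm N^+_\xi. \]
Both are $\sigma_0$-closed, and $\bb P^+$ projects onto $\bb P$.

\smallskip\noindent\emph{Stage 4: the final model.}
In $V$, let $\bb A=T(\bb C,\nm P^+)$. This forcing is $\sigma_0$-closed, and
$\bb A\times\bb C$ projects onto $\bb C*\nm P$.

Let $B$ be generic over $V$ for the product $\bb A^{\omega_1}$, and let $B_k$
be its restriction to the first $k$ coordinates. The sets
$\ID(\lambda,\mu)^{V[B_k]}$, for $k<\omega_1$, form a decreasing sequence of
countable sets in $V[B]$, where $\omega_1$ is preserved. So we can fix
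$i<\omega_1$ such that
\begin{equation}\label{stable}
\ID(\lambda,\mu)^{V[B_i]}=\ID(\lambda,\mu)^{V[B_{i+1}]}.
\end{equation}
Let $G\subseteq\bb C$ be generic over $V[B]$. Together with $G$, coordinate $i$
of $B$ induces a filter $G*H\subseteq\bb C*\nm P$ which is generic over
$V[B_i]$. Put $W=V[B_i][G*H]$. Then
\begin{equation}\label{sandwich}
V[B_i]\subseteq W\subseteq V[B_{i+1}][G],
\end{equation}
and $W$ is a generic extension of $V$ by $\bb A^i\times(\bb C*\nm P)$.
\end{construction}

We record two factorizations. Fix $\xi$, and let $\kappa=\kappa_\xi$. The part
of $\bb L$ above $\kappa$ does not affect $\bb N_\zeta$, $\bb N_\zeta^+$ or
their products for $\zeta\le\xi$. Hence, in a $\bb C$-extension:
\begin{enumerate}
\item[$(*)_1$] Each $\bb R\in\{\bb P,\bb P^+\}$ has the form
$\bb L_\kappa*(\nm K\times\nm Q)$. Here $\bb K$ is the product of the factors
of index below $\xi$, so $|\bb K|<\sigma_\xi$. The forcing $\bb Q$ is the rest
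of $\bb L$, followed by the product of the remaining factors.

If $\bb R=\bb P^+$ or $\xi\in S$, then $\bb Q$ is $\kappa$-directed closed.
Otherwise $\bb Q=\bb N_\xi\times\bb Q'$, where $\bb Q'$ is $\kappa$-closed.
\end{enumerate}
By Fact \ref{term}(a), the product
$(\bb L_\kappa*\nm K)\times T(\bb L_\kappa,\nm Q)$ projects onto $\bb P^+$. Its
first factor is $\kappa$-c.c., and its second factor is $\kappa$-closed. Apply
$T(\bb C,\cdot)$ and take powers. By Fact \ref{term}(b)--(d), in $V$:
\begin{enumerate}
\item[$(*)_2$] For every $k<\omega_1$ there are a $\kappa$-c.c.\ $\bb U$ and a
$\kappa$-closed $\bb Y$ such that $\bb U\times\bb Y$ projects onto $\bb A^k$.
\end{enumerate}

\begin{claim}\label{cpt}
In $W$, $\mu$ is a cardinal, $\lambda=\mu^+$, and $(\mu^+,\mu)$ is
$\mu$-compact.
\end{claim}

\begin{proof}
By $(*)_2$ and Easton's lemma, every regular cardinal of $V$ which is at least
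$\kappa_\xi$ has cofinality at least $\kappa_\xi$ in $V[B_{i+1}][G]$. This holds
for all $\xi$. So in that model $\mu$ is a singular cardinal and
$\cf(\lambda)>\mu$. Hence $\mu$ and $\lambda$ are cardinals in all the models
of \eqref{sandwich}.

In $V$ the cardinal $\mu$ is a strong limit of cofinality $\omega_1$, and the
$B_k$ add no countable sequences. So $\mu^{\aleph_0}=\mu$ in $V[B_i]$ and in
$V[B_{i+1}]$. By \eqref{sandwich}, Main Claim \ref{pres} and \eqref{stable},
\[ \ID^{V[B_i]}\supseteq\ID^{W}\supseteq\ID^{V[B_{i+1}][G]}
   =\ID^{V[B_{i+1}]}=\ID^{V[B_i]}, \]
where $\ID$ stands for $\ID(\lambda,\mu)$. Lemma \ref{min}(a) gives a minimal
coloring in $V[B_i]$. It is therefore minimal in $W$, and Lemma \ref{min}(b)
applies there.
\end{proof}

It remains to identify the supercompact cardinals of $W$.

\begin{claim}\label{alive}
If $\xi\in S$, then $\kappa_\xi$ is supercompact in $W$.
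\end{claim}

\begin{proof}
Let $\kappa=\kappa_\xi$, and let $c_0\in G$ force $\xi\in\dot S$. Write
$\bb C_0$ for $\bb C$ below $c_0$, and let
$\bb W=\bb A^i\times(\bb C_0*\nm P)$. Let $\nu$ be any cardinal above the
hereditary sizes of $\bb W$ and $\nm P^+$, and let $\theta=2^{2^\nu}$. Choose
$j:V\to M$ as in Fact \ref{sc}(a), so that $j(f)(\kappa)=\theta$.

Say that a forcing notion $\bb R$ \emph{lifts} if there are a
$\theta^+$-closed $\bb S$ and a projection $\pi:\bb R\times\bb S\to j(\bb R)$
such that $\pi(r,s)\le j(r)$ for all $r$ and $s$.

\smallskip\noindent\emph{Step 1: in any $\bb C$-extension $V[G']$, the forcing
$\bb P^+$ lifts, and so does $\bb P$ if $c_0\in G'$.}

The embedding extends to $j:V[G']\to M[G']$, and $M[G']$ is closed under
$\theta$-sequences in $V[G']$. Let $\bb R$ be the forcing in question, factored
as in $(*)_1$. Put $\bb X=\bb L_\kappa*\nm Q$, so that $\bb R=\bb X*\nm K$.
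Since $\bb K$ is small,
\[ j(\bb R)=j(\bb L_\kappa)*(\nm K\times j(\nm Q)). \]
In $j(\bb L_\kappa)$ the stage $\kappa$ is active, and $\nm Q$ appears in its
lottery. The next active stage is above $j(f)(\kappa)=\theta$. So, below the
condition which selects $\nm Q$, we have $j(\bb L_\kappa)=\bb X*\nm L'$, where
$\nm L'$ is forced to be $\theta^+$-closed. Below this condition,
\[ j(\bb R)=\bb X*(\nm K\times\nm Z),\qquad \nm Z=\nm L'*j(\nm Q), \]
and $\nm Z$ is forced to be $\theta^+$-closed.

In an extension of $M[G']$ by $\bb X*\nm L'$, consider the conditions
$j(\dot q)$, where $(l,\dot q)$ ranges over the generic filter on $\bb X$.
They form a directed subset of $j(\bb Q)$ of size at most $\theta<j(\kappa)$.
This set belongs to the extension, by the closure of $M[G']$, so it has a
lower bound. Let $\nm Z_0$ name the part of $\nm Z$ below such a bound, and let
$\bb S=T(\bb X,\nm Z_0)$, computed in $M[G']$. This forcing is
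$\theta^+$-closed in $M[G']$, hence in $V[G']$.

Fact \ref{term}(a) gives a projection $\pi:\bb R\times\bb S\to j(\bb R)$. For
$r=(l,\dot k,\dot q)$ we have $j(r)=(l,\dot k,j(\dot q))$. The condition
$(l,\dot q)$ forces the chosen bound to lie below $j(\dot q)$. Thus
$\pi(r,s)\le j(r)$.

\smallskip\noindent\emph{Step 2: in $V$, the forcing $\bb W$ lifts.}

Choose $\bb C$-names $\nm S$ and $\dot\pi$ for the objects which Step 1 gives
for $\bb P^+$. As $M$ is closed under $\omega_1$-sequences,
$j(\bb A)=T(\bb C,j(\nm P^+))$, up to equivalence of names. By Fact
\ref{term}(b),(c), $T(\bb C,\nm S)$ is $\theta^+$-closed, and $\dot\pi$ induces
a projection $\bb A\times T(\bb C,\nm S)\to j(\bb A)$. The required inequality
holds because it is forced. So $\bb A$ lifts.

Similarly, choose $\bb C_0$-names $\nm S'$ and $\dot\pi'$ for $\bb P$. The
composition
\[ (\bb C_0*\nm P)\times T(\bb C_0,\nm S')\longrightarrow
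   \bb C_0*(\nm P\times\nm S')\longrightarrow\bb C_0*j(\nm P) \]
shows that $\bb C_0*\nm P$ lifts. Finally,
$j(\bb W)=j(\bb A)^i\times j(\bb C_0*\nm P)$, so the product of these
projections shows that $\bb W$ lifts, say by $\bb S^*$.

\smallskip\noindent\emph{Step 3: the measure.}

Force with $\bb S^*$ over $W$. The projection yields a generic filter on
$j(\bb W)$ which contains the $j$-image of the generic filter on $\bb W$. So
$j$ extends to an elementary embedding $j^*$ with domain $W$. Let
\[ U=\{X\in W: X\subseteq\mathcal P_\kappa(\nu)^W,\ j[\nu]\in j^*(X)\}. \]
This is a fine ultrafilter on the sets of $W$, normal and $\kappa$-complete for
sequences from $W$. It is a subset of a set whose size in $W$ is at most
$\theta$. By Easton's lemma, $\bb S^*$ adds no $\theta$-sequences over $W$.
Hence $U\in W$, and $\kappa$ is $\nu$-supercompact there. As $\nu$ was
arbitrarily large, we are done.
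\end{proof}

\begin{claim}\label{dead}
Every supercompact cardinal of $W$ is $\kappa_\xi$ for some $\xi\in S$.
\end{claim}

\begin{proof}
By Easton's lemma, $V[B_i][G]$ and $V[G]$ have the same sequences of length
less than $\sigma_0$. So $\bb P$ is $\sigma_0$-closed in $V[B_i][G]$. Apply
Fact \ref{sc}(b) to $V[B_i]\subseteq W$ with $\delta=\aleph_2^V$, and then to
$V_0\subseteq V[B_i]$ with $\delta=\aleph_1^V$. It follows that every
supercompact cardinal of $W$ is some $\kappa_\xi$.

Suppose that $\xi\notin S$, and let $\kappa=\kappa_\xi$. We show that $E_\xi$ is
stationary in $W$. Since it does not reflect, $\kappa$ is then not even weakly
compact.

Work below a condition in $G$ which forces $\xi\notin\dot S$. Apply $(*)_2$ to
$\bb A^i$, and replace the factor $\nm Q'$ of $(*)_1$ by its termspace over
$\bb C*\nm L_\kappa$. We see that $W$ is contained in an extension of $V$ by
\[ \bb Y\times\bb U\times\bigl(\bb C*\nm L_\kappa*(\nm K\times\nm N_\xi)\bigr), \]
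where $\bb Y$ is $\kappa$-closed and $\bb U$ is $\kappa$-c.c. It suffices to
show that $E_\xi$ is stationary in this larger model.

By Fact \ref{term}(d),(e), the forcing $\bb U\times(\bb C*\nm L_\kappa*\nm K)$ is
$\kappa$-c.c.\ in $V^{\bb Y}$. Let $V_1$ be the extension by
$\bb Y\times(\bb C*\nm L_\kappa)$. Then $\bb U\times\bb K$ is $\kappa$-c.c.\ in
$V_1$. By Easton's lemma, $V_1$ has the same sequences of length less than
$\kappa$ as $V^{\bb C*\nm L_\kappa}$, so $\bb N_\xi$ and $\bb N_\xi^+$ satisfy
their definitions in $V_1$. Hence $E_\xi$ is stationary in $V_1^{\bb N_\xi}$, as
in Stage 3.

Now $\bb U\times\bb K$ stays $\kappa$-c.c.\ after the $\kappa$-closed forcing
$\bb N_\xi^+$, and therefore also after $\bb N_\xi$. So it preserves the
stationarity of $E_\xi$.
\end{proof}

The set $S$ has order type $\omega$ and is cofinal in $\omega_1^V$. Hence Claims
\ref{cpt}, \ref{alive} and \ref{dead} prove Theorem \ref{main}.

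\section{Copies of a partial order}

We pass to the first part of Shelah's question. No forcing is used in this
section.

\begin{definition}
Let $Q$ be a finite partial order with a largest element $\top$, and let $a$ be
a finite linear order. Let $\mathcal F$ be a nonempty set of injections
$f:Q\to a$ such that $q<_Qq'\Rightarrow f(q)<f(q')$.
\begin{enumerate}
\item[(a)] $\mathbf s_{\mathcal F}=(a,e)$, where $e$ is the least equivalence
relation such that $f[C]\,e\,f'[C]$ for all $f,f'\in\mathcal F$ and all chains
$C\subseteq Q$.
\item[(b)] A \emph{representation} of $\mathcal F$ is a sequence
$\langle A_x:x\in a\rangle$ of nonempty finite sets of ordinals such that:
\begin{enumerate}
\item[(i)] $x<y\Rightarrow\max A_x<\max A_y$;
\item[(ii)] $q<_Qq'\Rightarrow A_{f(q)}\subseteq A_{f(q')}$, for
$f\in\mathcal F$;
\item[(iii)] for $f,f'\in\mathcal F$ there is an order isomorphism
$A_{f(\top)}\to A_{f'(\top)}$ which maps $A_{f(q)}$ onto $A_{f'(q)}$ for every
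$q\in Q$.
\end{enumerate}
\end{enumerate}
\end{definition}

So $\mathbf s_{\mathcal F}$ says that the given copies of $Q$ are colored alike
along their chains.

\begin{theorem}\label{rep}
Assume:
\begin{enumerate}
\item[(a)] $\mu$ is a strong limit singular cardinal.
\item[(b)] $\cf(\mu)<\kappa<\mu$ for some strongly compact $\kappa$.
\end{enumerate}
Then $\mathbf s_{\mathcal F}\in\ID(\mu^+,\mu)$ iff $\mathcal F$ has a
representation, and this condition is decidable. Moreover, a single coloring
omits $\mathbf s_{\mathcal F}$ for all $\mathcal F$ without a representation.
\end{theorem}

Fix an increasing sequence of infinite cardinals
$\langle\mu_i:i<\cf(\mu)\rangle$ with limit $\mu$ and $\mu_0\ge\cf(\mu)$. The
first half of the proof follows the method of \cite[\S2]{Sh824}.

\begin{lemma}
If $\mathcal F$ has a representation, then
$\mathbf s_{\mathcal F}\in\ID(\mu^+,\mu)$.
\end{lemma}

\begin{proof}
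We may assume that every $A_x$ is contained in a natural number $N$. Let
$c:[\mu^+]^{<\omega}\to\mu$, and let $U$ be a uniform $\kappa$-complete
ultrafilter on $\mu^+$. Write $\forall^U$ for ``for $U$-almost all''. Since
$\cf(\mu)<\kappa$, there is $i<\cf(\mu)$ such that for every $1\le n\le N$,
\[ \forall^U\alpha_1\cdots\forall^U\alpha_n\quad
   c(\{\alpha_1,\dots,\alpha_n\})<\mu_i. \]
Call an increasing sequence $\langle\alpha_1,\dots,\alpha_k\rangle$, $k\le N$,
\emph{good} if for every positive $n$ with $k\le n\le N$ the displayed statement
holds after deleting its first $k$ quantifiers. The empty sequence is good. If
$k<N$, then $U$-almost every one-point extension of a good sequence is good.

Let $\Lambda=\beth_{N-1}(\mu_i)^+<\mu$. Define $\Gamma(A)<\mu^+$ for nonempty
$A\in[\Lambda]^{\le N}$ by recursion, ordering these sets first by their
maximum and then by their size. Choose $\Gamma(A)$ above all earlier values, so
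that $\langle\Gamma(A_1),\dots,\Gamma(A_k)\rangle$ is good for every chain
$\emptyset\ne A_1\subsetneq\dots\subsetneq A_k=A$. This asks for membership in
only finitely many sets of $U$.

Color $X\in[\Lambda]^N$ by the list of the values
$c(\{\Gamma(A_1),\dots,\Gamma(A_k)\})$ on all such chains inside $X$, indexed by
their positions in $X$. There are at most $\mu_i$ colors. By the
Erd\H os--Rado theorem there is an increasing $\iota:\omega\to\Lambda$ with
homogeneous range. Every subset of this range of size at most $N$ is an initial
segment of one of size $N$. So the value of $c$ on a chain there depends only
on the order type of $(A_k,<,A_1,\dots,A_k)$.

Let $h(x)=\Gamma(\iota[A_x])$. By (i), $h$ is increasing. By (i) and (ii),
chains of $Q$ give strictly increasing chains of sets. By (iii), $c$ realizes
$\mathbf s_{\mathcal F}$ by $h$.
\end{proof}

The other half uses only assumption (a). The sets $D^i_\gamma$ below are the
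standard transitive decomposition of $\mu^+$, as in \cite{Sh108}.

\begin{construction}\label{col}
For $\gamma<\mu^+$ fix an injection $g_\gamma:\gamma\to\mu$. Define recursively
\[ D^i_\gamma=\{\gamma\}\cup\bigcup\{D^i_\alpha:\alpha<\gamma,\
   g_\gamma(\alpha)<\mu_i\}. \]
These sets increase with $i$, their union is $\gamma+1$, and
$|D^i_\gamma|\le\mu_i$. Also,
$\alpha\in D^i_\gamma\Rightarrow D^i_\alpha\subseteq D^i_\gamma$.

For a nonempty finite $u$, let $\rk(u)$ be the least $i$ such that
$\alpha\in D^i_\beta$ for all $\alpha\le\beta$ in $u$. Let $t^i(\gamma)$ be the
isomorphism type of $D^i_\gamma$, with its order and with the
$\cf(\mu)$-valued function $\rk$ on its pairs. For each $i$ there are at most
$2^{\mu_i}$ such types. With $i=\rk(u)$ and $\gamma=\max u$, put
\[ c(u)=\bigl(i,\ t^i(\gamma),\
   \{\otp(D^i_\gamma\cap\alpha):\alpha\in u\}\bigr). \]
Let $c(\emptyset)=0$. This coloring has at most $\mu$ colors.

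Suppose that $\pi$ witnesses $t^i(\gamma)=t^i(\gamma')$. Then $\pi$ maps
$D^m_\alpha$ onto $D^m_{\pi(\alpha)}$ whenever $m\le i$ and
$\alpha\in D^i_\gamma$. In particular:
\begin{enumerate}
\item[$\odot$] If $\alpha\in D^i_\gamma\setminus\{\gamma\}$, $\alpha'<\gamma'$
and $c(\{\alpha,\gamma\})=c(\{\alpha',\gamma'\})$, then $\pi(\alpha)=\alpha'$.
\end{enumerate}
Indeed, the two pairs have the same rank $m\le i$, and $\alpha,\alpha'$ occupy
the same position in $D^m_\gamma$ and $D^m_{\gamma'}$.
\end{construction}

\begin{claim}\label{omit}
If $c$ realizes $\mathbf s_{\mathcal F}$ and $n=|a|$, then $\mathcal F$ has a
representation by sets of size at most $(n^2+1)^{n-1}$.
\end{claim}

\begin{proof}
Identify $a$ with its image in $\mu^+$. The rank of $f[C]$, for a nonempty
chain $C$, does not depend on $f\in\mathcal F$. Let $i$ be the largest of these
ranks. It is attained at a chain containing $\top$, so $t^i(f(\top))$ does not
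depend on $f$. Write $D_x$ for $D^i_x$.

If $q<_Qq'$, then $f(q)\in D_{f(q')}$. By $\odot$, the isomorphism
$D_{f(\top)}\to D_{f'(\top)}$ sends $f(q)$ to $f'(q)$, and hence $D_{f(q)}$ onto
$D_{f'(q)}$. So the sets $D_x$ satisfy (i)--(iii), except that they may be
infinite.

When $\otp(D_z)=\otp(D_y)$, let $\pi_{z,y}:D_z\to D_y$ be the order isomorphism.
If $x\in D_z\setminus\{z\}$, then $D_x\subseteq D_z\cap z$, so
$\otp(D_x)<\otp(D_z)$. We may therefore define $A_y\subseteq D_y$ for $y\in a$,
by recursion on $\otp(D_y)$:
\[ A_y=\{y\}\cup\bigcup\bigl\{\pi_{z,y}[A_x]: x,z\in a,\
   \otp(D_z)=\otp(D_y),\ x\in D_z\setminus\{z\}\bigr\}. \]
There are at most $n$ stages and at most $n^2$ sets in each union, which gives
the bound.

Since $\max A_y=y$, (i) holds. Taking $z=y$ in the union gives (ii). The
definition also gives $\pi_{z,y}[A_z]=A_y$. Finally, $\pi_{f(\top),f'(\top)}$
restricts on $D_{f(q)}$ to $\pi_{f(q),f'(q)}$, and (iii) follows.
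\end{proof}

The bound reduces the existence of a representation to a finite search, so
Theorem \ref{rep} is proved.

\medskip
For an identity $(a,e)$, let $b\,e^{(2)}\,b'$ mean that $|b|=|b'|$ and that the
increasing bijection $b\to b'$ sends each subset of size at most $2$ to an
$e$-equivalent set. A pair has \emph{2-simple} identities if
$(a,e)\in\ID(\lambda,\mu)$ implies $(a,e^{(2)})\in\ID(\lambda,\mu)$; compare
\cite[Definition 5.10]{Sh604}. By \cite[\S1]{Sh824}, the pair $(\mu^+,\mu)$ has
2-simple identities when $\mu=\mu^{<\mu}$, because every coloring is refined
by a coloring of pairs.

The failure of refinement proved in \cite{GS} does not by itself refute
2-simplicity. Indeed, in $L$ the pair $(\mu^+,\mu)$ has the identities of
$(\aleph_1,\aleph_0)$, by the theorems of Jensen and Vaught. Above a strongly
compact cardinal, the difference does reach the identities.

\begin{corollary}
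Under the assumptions of Theorem \ref{rep}, the identities of $(\mu^+,\mu)$ are
not 2-simple.
\end{corollary}

\begin{proof}
Let $Q$ consist of three incomparable elements below $\top$. Let $a$ be
$p_0<\dots<p_4<x<y<z$, and let $\mathcal F$ consist of the three copies
\[ (p_0,p_2,p_3;x),\qquad(p_1,p_2,p_3;y),\qquad(p_2,p_3,p_4;z). \]
Represent each $p_k$ by its singleton, and each of $x,y,z$ by the four points
of its copy. So $\mathbf s_{\mathcal F}=(a,e)\in\ID(\mu^+,\mu)$. Note that
$e\subseteq e^{(2)}$ and that $\{p_2,p_3,x\}\,e^{(2)}\,\{p_2,p_3,y\}$.

Suppose that the coloring of Construction \ref{col} realizes $(a,e^{(2)})$, and
identify $a$ with its image. As in Claim \ref{omit}, a rank preserving
isomorphism carries the first copy to the third. Hence
$\rk\{p_0,p_2\}=\rk\{p_2,p_3\}$. With $i=\rk\{p_2,p_3,x\}$ we get
$p_0\in D^i_{p_2}\subseteq D^i_x$.

The two triples have the same color, so some $\pi$ witnesses $t^i(x)=t^i(y)$.
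By $\odot$, $\pi(p_0)=p_1$ and $\pi(p_2)=p_2$. But then $\pi$ is an order
isomorphism of the well-ordered set $D^i_{p_2}$ onto itself, and so it fixes
$p_0$. This is a contradiction.
\end{proof}

Two problems remain. Theorem \ref{main} settles the consistency of a positive
answer to Shelah's second question. We do not know whether a negative answer
is consistent as well, or whether the positive answer is consistent with a
proper class of supercompact cardinals. As for the first question, the proof of
Claim \ref{omit} works because all the equalities can be read at a single rank.
A description of all the identities will have to handle equalities at several
ranks at once.

\end{document}
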